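\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal bounds for Lyapunov exponents]{Optimal bounds for Lyapunov exponents of circle maps with critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $C^r$ circle homeomorphism without periodic points, with $r>1$ and an arbitrary critical set, satisfies $\frac1n\log\|Df^n\|=O(r^{-\log^*n})$, where $\log^*$ is the iterated logarithm. This rate is attained for every Diophantine rotation number. We also find the regularity threshold for the vanishing of the Lyapunov exponent. It lies strictly between $C^1$ and the H\"older classes, and below it there are minimal homeomorphisms with positive exponent and a single, Collet-Eckmann, critical point. For $C^3$ maps with non-flat critical points we determine $Df^n(x)$, at every point, up to a polynomial factor. This answers a question of de Faria and Guarino about the exponent at the critical value.
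\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the growth of derivatives under a circle homeomorphism that has critical points but no periodic points. Let $f$ be an orientation preserving homeomorphism of $S^1=\R/\Z$ with irrational rotation number, and let $\mu$ be its unique invariant probability measure. Smoothness assumptions always refer to $f$ and never to $f^{-1}$. For $f$ of class $C^1$ we write
\[
\chi(f)=\int_{S^1}\log Df\,d\mu\,,\qquad \lambda_n(f)=\frac1n\log\|Df^n\|\,,
\]
where $\|\cdot\|$ is the supremum norm. One always has $\log Df\in L^1(\mu)$ and $\lambda_n(f)\to\chi(f)\ge0$, see Lemma \ref{int}. A critical point $c$ is \emph{Collet-Eckmann} if $\liminf\frac1n\log Df^n(f(c))>0$.

We call $f$ a \emph{critical circle map} if it is $C^3$, its critical set is finite and non-empty, and each critical point $c$ is \emph{non-flat}. This means that $f=f(c)+\phi|\phi|^{d_c-1}$ near $c$, where $d_c>1$ and $\phi$ is a $C^3$ local diffeomorphism vanishing at $c$. De Faria and Guarino \cite{dFG} proved that such a map has $\chi(f)=0$ and no Collet-Eckmann critical point. We determine how fast $\lambda_n(f)$ tends to zero, with and without non-flatness, and how much smoothness their theorem needs.

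Let $T_0=1$, $T_{k+1}=2^{T_k}$, and $\log^*x=\min\{k\ge0:T_k\ge x\}$. We denote by $R_\rho$ the rotation by $\rho$. Our main result makes no assumption on the critical set.

\begin{maintheorem}\label{A}
Let $r>1$ be a real number.
\begin{enumerate}
\item[(i)] For every $C^r$ circle homeomorphism $f$ with irrational rotation number there is $C>0$ such that
\[
\log\|Df^n\|\le C\,n\,r^{-\log^*n}\quad\text{for all } n\ge1.
\]
\item[(ii)] For every Diophantine $\rho$ there are $C>0$ and a $C^r$ homeomorphism $f$, topologically conjugate to $R_\rho$ and with exactly one critical point $c$, such that
\[
\log Df^n(f(c))\ge C^{-1}n\,r^{-\log^*n}\quad\text{for all large } n.
\]
\end{enumerate}
\end{maintheorem}

To describe what happens as $r\to1$, we let the H\"older exponent depend on the scale. Given a non-decreasing function $\alpha:(0,1]\to(0,1]$, we say that a $C^1$ map is of class $C^{1+\alpha(\cdot)}$ if, for some $A>0$,
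\[
|Df(x)-Df(y)|\le A\,t^{\alpha(t)}\quad\text{whenever } |x-y|\le t\le1.
\]

\begin{maintheorem}\label{B}
Let $\alpha$ be as above.
\begin{enumerate}
\item[(i)] If $\sum_k\alpha(1/T_k)=\infty$, then every $C^{1+\alpha(\cdot)}$ circle homeomorphism with irrational rotation number has $\chi(f)=0$ and no Collet-Eckmann critical point.
\item[(ii)] If $\sum_k\alpha(1/T_k)<\infty$, then for every Diophantine $\rho$ there is a $C^{1+\alpha(\cdot)}$ homeomorphism $f$, topologically conjugate to $R_\rho$, with $\chi(f)>0$ and with exactly one critical point, which is Collet-Eckmann.
\item[(iii)] In class $C^1$, examples as in {\rm(ii)} exist for every irrational $\rho$.
\end{enumerate}
\end{maintheorem}

For instance, if $\alpha(t)=(1+\log^*(1/t))^{-p}$, the exponent is forced to vanish exactly when $p\le1$. When the critical points are non-flat, the growth is far smaller and can be described at every point.

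\begin{maintheorem}\label{C}
Let $f$ be a critical circle map with irrational rotation number, and put
\[
P_n(x)=\prod_{c}\ \min_{0\le j<n}\dist\big(f^j(x),c\big)^{d_c-1},
\]
where $c$ runs over the critical points. There is $C>0$ such that
\begin{equation}\label{eqC}
n^{-C}P_n(x)\le Df^n(x)\le n^{C}P_n(x)\quad\text{for all } x\in S^1,\ n\ge2.
\end{equation}
Moreover, $|\log Df^n(x)|=O(\log n)$ for $\mu$-almost every $x$. If $f$ has a single critical point $c$, this also holds for $x=f(c)$.
\end{maintheorem}

The last assertion gives $\frac1n\log Df^n(f(c))\to0$, which answers \cite[Question 4.4]{dFG}. For no critical circle map can the bound $\log\|Df^n\|=O(\log n)$ be replaced by $o(\log n)$, see Remark \ref{logsharp}.

Let us compare these results with earlier work. The non-negativity of one-dimensional exponents is due to Przytycki \cite{P} and, for $C^1$ maps, to Rivera-Letelier \cite[Appendix A]{RL}. Dobbs \cite{D} showed that for $C^{1+\eps}$ interval maps, with flat critical points allowed, a positive exponent produces periodic orbits. So the bare equality $\chi(f)=0$ in the H\"older classes is within reach of known Pesin theory, and our contribution there is the rate.

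Avila, Fayad, Le Calvez, Xu and Zhang \cite{AFLXZ} considered area preserving $C^2$ surface diffeomorphisms without hyperbolic periodic points. They proved that the finite-time exponents decay like $\theta^k$, for some $\theta<1$, along times that grow like a tower. See \cite{WY} for a H\"older version. We borrow their scheme of iterating a finite closing lemma. Our closing lemma, with the sharp factor $1/r$, uses Yomdin's reparametrizations \cite{Y} and a simple form of Burguet's geometric times \cite{Bu} (see \cite{De} for dimension one). The examples are built by successive conjugations, in the spirit of \cite{AK}. They contrast with $C^2$ diffeomorphisms, for which subexponential growth is at most quadratic \cite{PS,W}. Finally, the lower exponent at the critical value is known to be non-negative for S-unimodal maps and unicritical polynomials without periodic attractors \cite{NS,LPS}.

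\subsection{How the paper is organized}
In \S\ref{sec:int} we relate $\chi(f)$ to $\lambda_n(f)$. In \S\ref{sec:upper} we prove the upper bounds, and in \S\ref{sec:ex} we construct the examples. Theorems \ref{A} and \ref{B} are deduced in \S\ref{sec:AB}. None of this uses Pesin theory or the real bounds. The latter appear in \S\ref{sec:C}, where we prove Theorem \ref{C}. Two open questions are stated in \S\ref{sec:q}.

\section{The integrability of $\log Df$}\label{sec:int}

We use the same letter for a circle map and for a lift. Since $Df^n$ has mean one, $\lambda_n(f)\ge0$. The sequence $n\lambda_n(f)$ is subadditive, so $\lambda_n(f)$ converges. The following argument is standard.

\begin{lemma}\label{int}
If $f$ is a $C^1$ circle homeomorphism with irrational rotation number, then $\log Df\in L^1(\mu)$ and $\chi(f)=\lim\lambda_n(f)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{int}]
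The integral $\chi(f)$ is defined in $[-\infty,\infty)$, and $\chi(f)\le\lambda_n(f)$ by invariance of $\mu$. For $\delta>0$ the function $\log(Df+\delta)$ is continuous, so by unique ergodicity its Birkhoff averages converge uniformly. Hence $\lim\lambda_n(f)\le\int\log(Df+\delta)\,d\mu$. Letting $\delta\to0$, monotone convergence gives $0\le\lim\lambda_n(f)\le\chi(f)$.
\end{proof}

In particular, a Collet-Eckmann critical point forces $\chi(f)>0$.

\section{The upper bounds}\label{sec:upper}

Write $r=s+\beta$, with $s\ge1$ an integer and $0<\beta\le1$. Let $[\phi]_r$ be the $\beta$-H\"older constant of $D^s\phi$, and let
\[
\|\phi\|_r=\max\big\{\|D\phi\|,\dots,\|D^s\phi\|,[\phi]_r\big\}.
\]
We also put $\|\phi\|_1=\|D\phi\|$. For functions on $[-1,1]$ and $0<\sigma\le1$ we have
\begin{equation}\label{scale}
\|\phi(\sigma\,\cdot)\|_r\le\sigma\|\phi\|_r\,,\qquad[\phi(\sigma\,\cdot)]_r\le\sigma^r[\phi]_r\,.
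\end{equation}

\begin{lemma}\label{calc}
There are $K_0\ge1$ and $0<\kappa\le1/2$, depending only on $s$, such that the following holds for every $\phi:[-1,1]\to\R$ with $\|\phi\|_r\le1$.
\begin{enumerate}
\item[(i)] $\|g\circ\phi\|_r\le K_0\|g\|_r$ for every $g:\R\to\R$.
\item[(ii)] If $\phi$ is increasing, $\|\phi\|_r=1$ and $[\phi]_r\le\kappa$, then $|\phi(\pm1)-\phi(0)|\ge\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{calc}]
For $j\le s$, the derivative $D^j(g\circ\phi)$ is a universal sum of products of one factor $D^ig\circ\phi$ and at most $s$ factors $D^l\phi$, with $1\le i,l\le s$. The supremum and the $\beta$-H\"older constant are at most $2\|g\|_r$ for the first factor, and at most $2$ for the others. This proves (i).

For (ii), let $Q$ be the Taylor polynomial of $\phi$ of degree $s$ at $0$. Then $\|D^j(\phi-Q)\|\le\kappa$ for $0\le j\le s$, so $\|D^jQ\|\ge1/2$ for some $j\ge1$. The oscillations on $[-1,0]$ and on $[0,1]$ are norms on the polynomials of degree at most $s$ modulo constants. Hence both oscillations of $Q$ are at least some $c(s)>0$, and it suffices to take $\kappa\le c(s)/3$.
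\end{proof}

\subsection{A finite closing lemma}

\begin{prop}\label{closing}
Let $f$ be a circle homeomorphism with $\|f\|_r\le A$. There is $K$, depending only on $s$ and $A$, such that for all integers $1\le q\le n$ at least one of the following holds.
\begin{enumerate}
\item[(a)] $\displaystyle\lambda_n(f)\le\frac{\lambda_q(f)}r+\frac Kq+\frac{e^{Kq/\beta}}n$.
\item[(b)] For some $1\le m\le n$ and $p\in\Z$, the function $f^m-\id-p$ takes a value $\ge e^{-Kq/\beta}$ and a value $\le-e^{-Kq/\beta}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{closing}]
Let $g=f^q$ and $M=\|Dg\|\in[1,A^q]$. By Lemma \ref{calc}(i), \eqref{scale} and induction on $q$, the map $t\mapsto f^q(x+(K_0A)^{-q}t)$ has $\|\cdot\|_r\le1$ on $[-1,1]$, for every $x$. It follows that $\|g\|_r\le2(K_0A)^{q(s+1)}$. Put
\[
\eps=\big(2(K_0A)^{q(s+1)}\big)^{-1/\beta},\qquad G(y)=\frac{g(\eps y)}\eps\,,\qquad\sigma_0=\frac\kappa4(K_0M)^{-1/r}.
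\]
Our choice of $\eps$ gives $\|G\|_r=M$.

Fix $x\in\R$ and write $x_i=g^i(x)$. We define radii $\tau_i$ so that the maps
\[
\phi_i(t)=\eps^{-1}g^i(x+\tau_it),\qquad t\in[-1,1],
\]
satisfy $\|\phi_i\|_r\le1$. Start with $\tau_0=\eps$. If $\tau_{i+1}=\sigma\tau_i$ with $\sigma\le\sigma_0$, then $\phi_{i+1}=G\circ\phi_i(\sigma\,\cdot)$, so that
\[
\|\phi_{i+1}\|_r\le\sigma K_0M\quad\text{and}\quad[\phi_{i+1}]_r\le\sigma^rK_0M\le\kappa.
\]
We take $\sigma=\sigma_0$ if this choice gives $\|\phi_{i+1}\|_r\le1$. Otherwise we call the time $i+1$ \emph{wide}, and we take $\sigma<\sigma_0$ with $\|\phi_{i+1}\|_r=1$. Such a $\sigma$ exists because the norms $\|D^j\phi_{i+1}\|$ depend continuously on $\sigma$, and it satisfies $\sigma\ge1/(K_0M)$. By Lemma \ref{calc}(ii), at every wide time $j$ we have
\begin{equation}\label{wide}
\pm\big(g^j(x\pm\tau_j)-x_j\big)\ge\kappa\eps.
\end{equation}

Let $N=\lfloor n/q\rfloor$. Suppose that for some $x$ there are wide times $i<j\le N$ and $p\in\Z$ with $|x_j-x_i-p|\le\kappa\eps/4$. The points $z_\pm=g^i(x\pm\tau_j)$ satisfy $|z_\pm-x_i|\le\eps\tau_j/\tau_i\le\kappa\eps/4$. Together with \eqref{wide}, this gives
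\[
\pm\big(g^{j-i}(z_\pm)-z_\pm-p\big)\ge\kappa\eps/2,
\]
and (b) holds.

Otherwise, for each $x$, the points $x_i$ at wide times $i\le N$ are $\kappa\eps/4$-separated in $S^1$, so there are at most $4/(\kappa\eps)$ such times. Therefore
\[
Dg^N(x)\le\eps/\tau_N\le\sigma_0^{-N}(K_0M)^{4/(\kappa\eps)}.
\]
Since $\|Df^n\|\le A^q\|Dg^N\|$ and $\log M=q\lambda_q(f)$, we obtain
\[
n\lambda_n(f)\le\frac nq\Big(\frac{q\lambda_q(f)}r+\log\frac{4K_0}\kappa\Big)+\frac4{\kappa\eps}\log(K_0A^q)+q\log A,
\]
which implies (a).
\end{proof}

\subsection{Iterating the closing lemma}
Given numbers $r_k\ge1$, we write $\Pi_k=r_1\cdots r_k$, with $\Pi_0=1$.

\begin{prop}\label{upper}
Let $f$ have irrational rotation number. Assume either that $f$ is $C^r$ with $r>1$ and $r_k=r$ for all $k$, or that $f$ is $C^{1+\alpha(\cdot)}$ and $r_k=1+\alpha(1/T_k)$. Then $\lambda_n(f)\le C/\Pi_{\log^*n}$ for some $C$ and all $n\ge1$.
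\end{prop}

\begin{proof}[Proof of Proposition \ref{upper}]
For $k\ge2$ let $n_k=\sqrt{T_k}$. These are powers of two, and $n_{k+1}=2^{n_k^2/2}$. We claim that there is $K'$ such that, for large $k$,
\begin{equation}\label{rec}
\lambda_{n_{k+1}}(f)\le\frac{1+k^{-2}}{r_{k+2}}\,\lambda_{n_k}(f)+\frac{K'}{n_k}\,.
\end{equation}
Put $q=n_k$ and $n=n_{k+1}$. In the $C^r$ case the claim follows from Proposition \ref{closing}, because (b) would give a periodic point.

In the second case let $t=1/T_{k+2}=2^{-n^2}$ and $\beta=\alpha(t)$. If $\beta<k^{-2}$, then \eqref{rec} holds because $q$ divides $n$, so that $\lambda_n(f)\le\lambda_q(f)$. Assume that $\beta\ge k^{-2}$, and consider the homeomorphism
\[
F(x)=\frac1t\int_x^{x+t}f(y)\,dy.
\]
Take $A\ge\|Df\|$ as in the definition of $C^{1+\alpha(\cdot)}$. Then
\[
\|F-f\|\le At,\qquad\|DF-Df\|\le At^\beta,\qquad\|D^2F\|\le At^{\beta-1}.
\]
Using the last bound at distances below $t$, and the monotonicity of $\alpha$ at distances above $t$, we get $\|F\|_{1+\beta}\le A$. For $m\le n$, telescoping gives
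\[
\|F^m-f^m\|\le nA^nt,\qquad\|DF^m-Df^m\|\le2n^2A^{2n}t^\beta.
\]
As $t^\beta\le2^{-n^2/k^2}$, both bounds are smaller than $e^{-n}$ for large $k$. In particular $|\lambda_m(F)-\lambda_m(f)|\le e^{-n}$. Now apply Proposition \ref{closing} to $F$ with $r=1+\beta$, noting that $K$ does not depend on $k$. For large $k$ we have $e^{Kq/\beta}\le n/q$. So (b) would give a periodic point of $f$, and (a) yields \eqref{rec}.

By \eqref{rec}, the numbers $v_k=\Pi_{k+1}\lambda_{n_k}(f)$ satisfy
\[
v_{k+1}\le(1+k^{-2})v_k+K'\Pi_{k+2}/n_k\,.
\]
The last term is summable, so $(v_k)$ is bounded. Finally, if $\log^*n=k+1$, then $n>n_k^2$, and subadditivity gives $\lambda_n(f)\le\lambda_{n_k}(f)+\lambda_1(f)/n_k\le C/\Pi_{k+1}$.
\end{proof}

\section{The examples}\label{sec:ex}

All our examples come from the following statement.

\begin{prop}\label{example}
Let $r_k\ge1$, with $r_k\le k$ for large $k$. Assume either that $\rho$ is Diophantine, or that $\rho$ is irrational and $r_k=1$ for all $k$. Then there are $C^\infty$ diffeomorphisms $f_k$, converging in $C^1$ to a homeomorphism $f$, with the following properties.
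\begin{enumerate}
\item[(i)] For each integer $j\ge1$ and all large $k$, we have $\|f_k-f_{k-1}\|_u\le T_k^{-2}$ whenever $1\le u\le\min\{j,r_k\}$.
\item[(ii)] The map $f$ is topologically conjugate to $R_\rho$, and $0$ is its only critical point.
\item[(iii)] There is $C>0$ such that $\log Df^n(f(0))\ge C^{-1}n/\Pi_{\log^*n}$ for all large $n$.
\end{enumerate}
\end{prop}

The idea is as follows. On an arc where $f_{k-1}$ is affine with a tiny slope $e^{-w}$, we can insert expansions of size almost $e^{w/r}$ at a small cost in $C^r$. A long orbit accumulates many of these. We cancel all of them by a single contraction on a much shorter arc, and use that arc in the next step.

\subsection{Two families of interval maps}

\begin{lemma}\label{model}
Let $0<\delta\le1/8$ and $S\ge1$. There are $C^\infty$ diffeomorphisms $\Phi_t$ of $[-\frac12,\frac12]$, $0\le t\le S$, equal to the identity near the endpoints, such that
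\[
\Phi_0=\id,\qquad D\Phi_t\ge e^{-t},\qquad\Phi_t(y)=e^{-t}y\ \text{ for }|y|\le\tfrac12-\delta,
\]
and, for $0\le\ell\le t\le S$ and $j\ge1$,
\begin{equation}\label{modelbd}
\|D^j\Phi_t\|\le(S/\delta)^{C_j},\qquad\|D^j(\Phi_{t-\ell}\circ\Phi_t^{-1})\|\le(S/\delta)^{C_j}e^{j\ell},
\end{equation}
where $C_j$ depends only on $j$. There is a second family with the same properties, except that \eqref{modelbd} is asserted only for $j=1$, and with $1/\delta$ in place of $S/\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{model}]
For $i=1,2$ choose a smooth even function $v_i$, non-increasing in $|y|$, equal to $1$ for $|y|\le\frac12-\frac\delta i$ and to $0$ for $|y|\ge\frac12-\frac\delta{2i}$, with $\|D^jv_i\|=O(\delta^{-j})$. Let $\sigma=\delta/S$, and let $\psi^t$ be the flow of the vector field
\[
X(y)=y\big((1-\sigma)v_1(y)+\sigma v_2(y)\big).
\]
Put $\Phi_t=\psi^{-t}$, so that $\Phi_{t-\ell}\circ\Phi_t^{-1}=\psi^\ell$. Since $DX\le1$, we have $D\psi^t\le e^t$ and $D\psi^{-t}\ge e^{-t}$ for $t\ge0$.

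Backward orbits move towards $0$. In the region $|y|\ge\frac12-\frac\delta2$ we have $|DX|=O(1/S)$, so this region contributes a bounded factor to $D\psi^{-t}$ when $t\le S$. In the remaining region we have $\sigma|y|\le|X(y)|\le|y|$, and hence $D\psi^{-t}(y)=X(\psi^{-t}y)/X(y)\le1/\sigma$. Thus $\|D\psi^{-t}\|=O(S/\delta)$ for $0\le t\le S$.

For $j\ge2$, the variational equation gives
\[
D^j\psi^t=\int_0^t(D\psi^{t-u}\circ\psi^u)\,Q_j(u)\,du.
\]
Here $Q_j(u)$ is a universal sum of terms $(D^iX\circ\psi^u)D^{j_1}\psi^u\cdots D^{j_i}\psi^u$, with $i\ge2$ and $j_1+\dots+j_i=j$. Both bounds in \eqref{modelbd} follow by induction on $j$. For the second one we use $\int_0^\ell e^{\ell-u}e^{ju}du\le e^{j\ell}$.

The second family is $\Phi_t=e^{-t}\id+(1-e^{-t})\varphi$, where $\varphi(y)=y(1-v_1(y))$. The function $\varphi$ is non-decreasing, with $\|D\varphi\|=O(1/\delta)$. Hence $D\Phi_t\ge e^{-t}$, $\|D\Phi_t\|=O(1/\delta)$ and $D\Phi_{t-\ell}\le e^\ell D\Phi_t$.
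\end{proof}

\subsection{Dynamical partitions}
Write $R=R_\rho$ and $y_i=R^i(0)$, and let $p_m/q_m$ be the convergents of $\rho$. Recall that $1/(2q_{m+1})<|q_m\rho-p_m|<1/q_{m+1}$. Put $\eps_k=1/T_k$ and $\delta_k=T_k^{-b}$, where $b\ge2$ is chosen below.

For each large $k$ we shall also choose an index $m=m_k$. Let $z_k=-(q_m\rho-p_m)/2$. Let $U_k$ be the short arc between $z_k$ and $R^{q_m}(z_k)$, and $V_k$ the one between $z_k$ and $R^{q_{m+1}}(z_k)$, both closed on the left and open on the right. Note that $0$ is the midpoint of $U_k$. We call $U_k$ and $V_k$ the \emph{bases} of level $k$. Their \emph{heights} are $N_k=N(U_k)=q_{m+1}$ and $N(V_k)=q_m$.

It is classical that the first return time to $B_k=U_k\cup V_k$ equals $N(I)$ on each base $I$, and that the arcs $R^i(I)$, with $I$ a base and $0\le i<N(I)$, partition the circle. We call these arcs the \emph{atoms} of level $k$. The \emph{core} of a base $I$ consists of its points at distance at least $\delta_k|I|$ from $\partial I$. Suppose that $i\ge1$ and that $y_i$ lies in a base $I$ of level $k$. We say that the time $i$ is \emph{$k$-good} if $\dist(y_i,\partial I)>2\delta_k|I|$, and \emph{$k$-bad} otherwise.

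\begin{lemma}\label{levels}
We can choose $b$, $k_0\ge4$ and the indices $m_k$ so that, for all $k\ge k_0$:
\begin{enumerate}
\item[(a)] $N(V_k)\ge T_k^2$, $\ N_k\le\eps_kN(V_{k+1})$ and $|B_{k+1}|\le\delta_k|V_k|$;
\item[(b)] for every $n$, at most $\eps_kn/N_k$ of the times $1,\dots,n$ are $k$-bad;
\item[(c)] if $\rho$ is Diophantine, then $N_k$ and $1/|V_k|$ are at most $T_k^C$, with $C=C(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{levels}]
Suppose first that $\dist(j\rho,\Z)\ge c_0j^{-\nu}$ for all $j\ge1$, so that $q_{m+1}\le q_m^\nu/c_0$. Let $m=m_k$ be the least index with $q_m\ge T_k^2$. Then (c) holds, and for any fixed $b$ so does (a), once $k$ is large.

A $k$-bad time $i\le n$ satisfies $i\ge q_{m+1}$, and $y_i$ is within $2\delta_k$ of $R^u(z_k)$ for some $u\in\{0,q_m,q_{m+1}\}$. Hence $j=2(i-u)+q_m$ satisfies $1\le j\le3n$ and $\dist(j\rho,\Z)\le4\delta_k$. Distinct integers with the latter property, zero included, differ by at least $(c_0/8\delta_k)^{1/\nu}$. So there are at most $9n(8\delta_k/c_0)^{1/\nu}$ bad times, and (b) follows from (c) if $b$ is large.

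If $\rho$ is not Diophantine, its partial quotients are unbounded. Take $b=2$, and choose the $m_k$ recursively so that (a) holds and $|V_k|\le\delta_k|U_k|$. Glue the endpoints of $B_k$ and rescale to length one. The first return map becomes a rotation with step $\vartheta\le\delta_k$. The bad returns lie in an arc $Z$ of length at most $5\delta_k$, which contains $V_k$ and is centred opposite to $0$. Each passage of the orbit of $0$ through $Z$ consists of at most $6\delta_k/\vartheta$ returns. It is preceded by at least $1/(4\vartheta)$ consecutive visits to $U_k\setminus Z$, each of which takes $N_k$ iterates. So there are at most $24\delta_kn/N_k\le\eps_kn/N_k$ bad times up to $n$.
\end{proof}

\subsection{The conjugacies}
Let $\gamma_{k_0}=1$ and $\gamma_k=(1-k^{-2})\gamma_{k-1}/r_k$. This sequence decreases, and
\begin{equation}\label{gamma}
\inf_k\gamma_k\Pi_k>0,\qquad\inf_k\gamma_k\,k!>0.
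\end{equation}
For $k>k_0$ and $i\ge1$, put $\ell_k(i)=\gamma_kN(I)$ if $i$ is $(k-1)$-good and $I$ is the base of level $k-1$ containing $y_i$. In all other cases, including $k=k_0$, put $\ell_k(i)=0$. Let $L_k(n)=\sum_{i=1}^n\ell_k(i)$.

For $n\ge0$ let $e_k(n)\in[1,N_k]$ be the least $e\ge1$ with $y_{n+e}\in B_k$. The heights of the bases of level $k$ visited at the times $1,\dots,n$ add up to $n+e_k(n)-N_k$. By Lemma \ref{levels}(b), for $k>k_0$ we therefore have
\begin{equation}\label{L}
\gamma_k\big(n+e_{k-1}(n)-N_{k-1}-\eps_{k-1}n\big)\le L_k(n)\le\gamma_kn.
\end{equation}

We now give each atom of level $k$ a \emph{depth}. If $I$ is a base of height $N$, we set
\[
t(I)=0,\qquad t(R^iI)=L_k(N-1)-L_k(i-1)\quad(1\le i<N),\qquad w(I)=t(RI).
\]
All depths lie in $[0,N_k]$. For $k>k_0$, \eqref{L} and Lemma \ref{levels}(a) give
\begin{equation}\label{depth}
w(I)\ge\gamma_k(1-2\eps_{k-1})N,\qquad t(R^iI)\le\gamma_k(N-i+2\eps_{k-1}N).
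\end{equation}

Apply Lemma \ref{model} with $\delta=\delta_k$ and $S=N_k$, using the first family if $\rho$ is Diophantine and the second otherwise. Let $\xi_k$ be the $C^\infty$ circle diffeomorphism that acts on each atom $J$ of level $k$ as the affinely rescaled copy of $\Phi_{t(J)}$. Define
\[
h_k=\xi_{k_0}\circ\dots\circ\xi_k\,,\qquad f_k=h_k\circ R\circ h_k^{-1},\qquad\theta_k=R^{-1}\circ\xi_k\circ R\circ\xi_k^{-1}.
\]
The map $\xi_k$ is the identity on $B_k$. Since the arcs $B_k$ are nested, so is $h_k$. It also follows that $\theta_k$ preserves every atom of level $k$. On a base $I$ it is a copy of $\Phi_{w(I)}$. On an atom $R^iI$ of depth $t$, with $i\ge1$, it is a copy of $\Phi_{t-\ell_k(i)}\circ\Phi_t^{-1}$.

\begin{lemma}\label{structure}
For $k>k_0$, every atom of level $k$ on which $\theta_k\ne\id$ lies in the core of a base of level $k-1$, and $f_k=f_{k-1}\circ\theta_k$. For $k\ge k_0$, the map $f_k$ is affine on the core of each base $I$ of level $k$, with slope at most $e^{-w(I)}$.
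\end{lemma}

\begin{proof}[Proof of Lemma \ref{structure}]
If $\theta_k\neq\id$ on $R^iI$, then $i=0$ or $i$ is $(k-1)$-good. This atom lies within $|B_k|\le\delta_{k-1}|V_{k-1}|$ of $y_i$, hence in the core of the base of level $k-1$ containing $y_i$. In particular $\theta_k$ is supported in $B_{k-1}$, where $h_{k-1}=\id$. So these two maps commute, and
\[
f_k=h_{k-1}\circ R\circ\theta_k\circ h_{k-1}^{-1}=f_{k-1}\circ\theta_k\,.
\]
The last assertion follows by induction from $f_{k_0}=R$. Indeed, $\theta_k$ maps the core of $I$ affinely, with slope $e^{-w(I)}$, into the core of $U_{k-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
(i) By Lemma \ref{structure}, $f_k-f_{k-1}$ is the sum of two smooth functions $F_I$, one for each base $I$ of level $k-1$. The function $F_I$ is supported in the core of $I$, where it equals $\eta(\theta_k-\id)$ for a constant $0<\eta\le e^{-w(I)}$. Put $\ell=\gamma_kN(I)$. By \eqref{modelbd} and Lemma \ref{levels}(c), there are constants $C_j'$ independent of $k$ such that
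\[
\|D^iF_I\|\le T_k^{C_j'}e^{i\ell-w(I)}\quad\text{for }1\le i\le j.
\]
If $\rho$ is not Diophantine, the second family gives this for $j=1$, which is all we need. By interpolation, $\|F_I\|_u\le2T_k^{C_j'}e^{u\ell-w(I)}$ for $1\le u\le j$. For large $k$, \eqref{depth}, \eqref{gamma} and $N(I)\ge T_{k-1}^2$ give
\begin{equation}\label{margin}
w(I)-r_k\ell\ge\gamma_{k-1}N(I)\,(k^{-2}-2\eps_{k-2})\ge T_{k-1}^{3/2}.
\end{equation}
Since $T_k=2^{T_{k-1}}$, this proves (i).

(ii) The map $\xi_k$ moves points by at most $|B_k|\le2T_k^{-2}$, and $\|D\xi_k\|\le T_k^C$. Hence
\[
\|h_k^{-1}-h_{k-1}^{-1}\|\le2T_k^{-2},\qquad\|h_k-h_{k-1}\|\le2T_k^{-2}(T_{k_0}\cdots T_{k-1})^C.
\]
Both bounds are summable. So $h_k$ converges uniformly to a homeomorphism $h$, and $f_k\to f=h\circ R\circ h^{-1}$. By (i), this convergence holds in $C^1$. Outside $B_k$ we have $f=f_k$, so $Df>0$ away from $0$. Finally $Df(0)\le\lim e^{-w(U_k)}=0$.

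(iii) Let $k$ be large and $N_{k-1}\le n<N_k$. The points $y_0$ and $y_1$ are midpoints of atoms at every level, so every $\xi_j$ fixes them. Thus $f(0)=y_1$ and, for $K\ge k$,
\[
\log Df_K^n(y_1)=\log\frac{Dh_K(y_{n+1})}{Dh_K(y_1)}=\sum_{j=k_0}^KE_j\,,
\]
where
\[
E_j=w(U_j)+\log D\xi_j\big(\xi_{j+1}\circ\dots\circ\xi_K(y_{n+1})\big).
\]

Let $j\ge k$. The point $y_{n+1}$ is the midpoint of the atom $R^{n+1}U_j$, unless $n+1=N_j$, in which case it lies in $B_j$. Either way it is fixed by $\xi_j$, and we find that $E_j=L_j(n)\ge0$.

Let $j=k-1$, and write $N=N_{k-1}$ and $e=e_{k-1}(n)$. By \eqref{depth}, the atom of level $k-1$ containing $y_{n+1}$ has depth at most $\gamma_{k-1}(e+2\eps_{k-2}N)$. Since $\log D\Phi_t\ge-t$, using \eqref{depth} once more gives
\[
E_{k-1}\ge\gamma_{k-1}(N-e-4\eps_{k-2}N).
\]

For $j\le k-2$ we have $E_j\ge-N_j$, so these terms add up to at least $-2N_{k-2}\ge-2\eps_{k-2}N$. Combining the three cases with \eqref{L}, and using $e\le N\le n$, we get
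\[
\log Df_K^n(y_1)\ge\gamma_kn+(\gamma_{k-1}-\gamma_k)(N-e)-7\eps_{k-2}n\ge\gamma_kn/2.
\]
The last inequality holds for large $k$ by \eqref{gamma}. Now let $K\to\infty$. Since $n\ge T_{k-1}^2$ we have $\log^*n\ge k$, and (iii) follows from \eqref{gamma}.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{sec:AB}

\begin{proof}[Proof of Theorem \ref{A}]
Take $r_k=r$ for all $k$. Part (i) is Proposition \ref{upper}. Part (ii) is Proposition \ref{example}, whose first item shows that $f_k\to f$ in $C^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $r_k=1+\alpha(1/T_k)$. Then $\Pi_k\to\infty$ exactly when the series diverges. In that case Proposition \ref{upper} and Lemma \ref{int} give (i).

If the series converges, then $0$ is a Collet-Eckmann point of the map $f$ of Proposition \ref{example}, and so $\chi(f)>0$. To check the regularity, let $F=f_k-f_{k-1}$ with $k$ large, and let $|x-y|\le t\le1$. If $t\le1/T_k$, Proposition \ref{example}(i) gives
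\[
|DF(x)-DF(y)|\le T_k^{-2}t^{\alpha(1/T_k)}\le T_k^{-2}t^{\alpha(t)}.
\]
If $t\ge1/T_k$, the left-hand side is at most $2T_k^{-2}\le2T_k^{-1}t\le2T_k^{-1}t^{\alpha(t)}$. Summing over $k$ shows that $f$ is $C^{1+\alpha(\cdot)}$, which proves (ii). For (iii), take $r_k=1$ for all $k$.
\end{proof}

\begin{remark}
The $C^\infty$ case is settled as well. There $\lambda_n(f)=O(r^{-\log^*n})$ for every $r$. Conversely, given any $r_k\to\infty$, Proposition \ref{example} applied to $\min\{r_k,k\}$ yields a $C^\infty$ example with $\lambda_n(f)\ge C^{-1}/\Pi_{\log^*n}$ for large $n$.
\end{remark}

\section{The real bounds and the proof of Theorem \ref{C}}\label{sec:C}

Now let $f$ be a critical circle map with irrational rotation number. Its return times satisfy $q_{k+1}=a_kq_k+q_{k-1}$, and they grow at least exponentially. Let $I_k(x)$ be the closed arc between $x$ and $f^{q_k}(x)$ that contains $f^{q_{k+2}}(x)$, and let $u_k(x)=|I_k(x)|$. The arcs $f^j(I_k(x))=I_k(f^jx)$, $0\le j<q_{k+1}$, have disjoint interiors.

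In this section $k$ is large, $C$ denotes various constants depending only on $f$, and $\asymp$ means equality up to such a factor. We use the following known facts, in which $c$ is any critical point.

\begin{enumerate}
\item[{\sl Fact 1.}] (Real bounds, \cite[Theorem 3.1]{EdF}.) We have $u_{k+1}(c)\asymp u_k(c)$. Consequently $u_k(c)\ge C^{-k}$.
\item[{\sl Fact 2.}] (\cite[Lemma 3.3]{EdF}.) We have $u_k(f^{q_k}x)\asymp u_k(x)$ for all $x$. Consequently $u_k(x)\asymp u_k(y)$ whenever $I_k(x)$ meets $I_k(y)$.
\item[{\sl Fact 3.}] (Cross-ratio inequality, \cite{S}, \cite[\S2.4]{EdF}.) Let $L,M,R$ be consecutive arcs, and suppose that the arcs $f^i(L\cup M\cup R)$, $0\le i<j$, cover each point at most $m$ times. Then $f^j$ multiplies the cross-ratio $|L||R|/(|L\cup M||M\cup R|)$ by at most $C^m$.
\item[{\sl Fact 4.}] (\cite[Lemma 4.1]{EdFG}.) The map $f^{q_{k+1}}$ has negative Schwarzian derivative at its regular points in $I_k(c)$.
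\item[{\sl Fact 5.}] (Yoccoz's lemma, \cite[Appendix B]{dFdM}.) Let $J_1,\dots,J_{l+1}$ be consecutive intervals. Let $\phi$ be a $C^3$ diffeomorphism on $J=J_1\cup\dots\cup J_l$, with negative Schwarzian derivative and $\phi(J_i)=J_{i+1}$. If $|J_1|,|J_l|\ge\eta|J|$, then $|J_i|\ge|J|/(C_\eta l^2)$ for $1\le i\le l$, where $C_\eta$ depends only on $\eta>0$.
\end{enumerate}

The next lemma follows the analysis of critical spots and bridges in \cite[\S4]{EdF}.

\begin{lemma}\label{lengths}
We have $u_k(x)\ge q_{k+1}^{-C}$ for all $x\in S^1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lengths}]
Let $\sigma=u_{k+1}/u_k$ and $a=a_{k+1}$. Since $I_{k+1}(x)\subset I_k(f^{-q_k}x)$, Fact 2 shows that the cross-ratio of the consecutive arcs $I_{k+1}(x)$, $I_k(x)$, $I_k(f^{q_k}x)$ is comparable to $\sigma(x)$. By Fact 3,
\begin{equation}\label{transport}
\sigma(x)\ge C^{-1}\sigma(f^jx)\quad\text{for } 0\le j\le2q_{k+1}.
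\end{equation}
By Facts 1 and 2, $\sigma\asymp1$ at the critical points of $f$ and at their images under $f^{q_{k+1}}$. Fix a critical point $c$. Then \eqref{transport} gives $\sigma\ge C^{-1}$ at all critical points of $f^{q_{k+1}}$, and also at $f^{q_k}(c)$.

The consecutive arcs $\Delta_i=I_{k+1}(f^{q_k+iq_{k+1}}c)$, $0\le i\le a$, cover $I_k(c)$. The last one contains $c$, and the others lie in $I_k(c)$. On their union $u_k\asymp u_k(c)$, and on $\Delta_i$ we have $u_{k+1}\asymp|\Delta_i|$. Call $\Delta_i$ \emph{special} if $i=0$ or if it contains a critical point of $f^{q_{k+1}}$. By the above, the special arcs and their neighbours have length comparable to $u_k(c)$. Facts 4 and 5 therefore apply to each maximal run of non-special arcs, and give $|\Delta_i|\ge u_k(c)/(Ca^2)$ for all $i$.

Thus $\sigma\ge1/(Ca^2)$ on $I_k(c)$. Every orbit enters $I_k(c)$ within $2q_{k+1}$ steps, so \eqref{transport} gives $u_{k+1}\ge u_k/(Ca_{k+1}^2)$ everywhere. The lemma follows by induction, since $a_1\cdots a_k\le q_{k+1}$.
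\end{proof}

\begin{lemma}\label{compare}
For all $x\in S^1$ and $1\le n\le q_{k+1}$,
\[
q_k^{-C}P_n(x)\frac{u_k(f^nx)}{u_k(x)}\le Df^n(x)\le q_k^{C}P_n(x)\frac{u_k(f^nx)}{u_k(x)}\,.
\]
Moreover, at most one of the points $f^j(x)$, $0\le j<q_{k+1}$, lies within $q_k^{-C}$ of a given critical point.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{compare}]
Let $W_c$ be the open arc of radius $\tau$ about the critical point $c$. By Facts 1 and 2, we can take $\tau=q_k^{-C}$ so that these arcs are disjoint and every $I_k(y)$ meeting one of them has length at least $2\tau$. Put $x_j=f^j(x)$ and $J_j=I_k(x_j)$. For $0\le j<q_{k+1}$ the $J_j$ have disjoint interiors. So each $W_c$ meets at most two of them, and contains at most one $x_j$.

We compare the products
\[
Df^n(x)=\prod_{j<n}Df(x_j)\quad\text{and}\quad\frac{u_k(f^nx)}{u_k(x)}=\prod_{j<n}\frac{|J_{j+1}|}{|J_j|}\,.
\]
By non-flatness, $|D\log Df(y)|\le C/\min_c\dist(y,c)$. So the variation of $\log Df$ outside $W=\bigcup_cW_c$ is at most $C\log q_k$. By the mean value theorem, the indices with $J_j\cap W=\emptyset$ make the same total contribution to both products, up to a factor $q_k^{\pm C}$.

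There are boundedly many other indices. For each of them $q_k^{-C}\le|J_{j+1}|/|J_j|\le C$, because $|J_j|\ge2\tau$. Likewise $q_k^{-C}\le Df(x_j)\le C$ if $x_j\notin W$. If $x_j\in W_c$, then $Df(x_j)\asymp\dist(x_j,c)^{d_c-1}$, which is the factor of $P_n(x)$ that corresponds to $c$. Finally, if no $x_j$ with $j<n$ lies in $W_c$, that factor belongs to $[q_k^{-C},1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For bounded $n$, \eqref{eqC} follows from Lemma \ref{compare} with a fixed $k$. So let $q_k\le n<q_{k+1}$ with $k$ large, and write $g=f^{q_k}$ and $u=u_k$. By Lemma \ref{compare}, it suffices to show that
\begin{equation}\label{ratio}
n^{-C}\le u(f^nx)/u(x)\le n^C.
\end{equation}

Lemmas \ref{lengths} and \ref{compare} at level $k-1$ give $\|Df^j\|\le q_k^C$ for $j\le q_k$. By the chain rule, $\|D^2u\|=\|D^2g\|\le q_k^C$. As $u$ is positive, Taylor's formula gives the classical inequality $(Du)^2\le2u\|D^2u\|$. Hence $\sqrt u$ is $q_k^C$-Lipschitz, and so $|\sqrt{u(gy)}-\sqrt{u(y)}|\le q_k^Cu(y)$. Since $u(gy)\asymp u(y)$, we deduce that
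\[
\big|u(gy)^{-1/2}-u(y)^{-1/2}\big|\le q_k^C\quad\text{for all } y.
\]
Summing along an orbit of $g$ and using $u\le1$, we see that $u(g^ix)/u(x)$ and its inverse are at most $(1+iq_k^C)^2$. For $i=\lfloor n/q_k\rfloor$, the bound on $\|Df^j\|$ also gives
\[
q_k^{-C}u(g^{i+1}x)\le u(f^nx)\le q_k^Cu(g^ix).
\]
This proves \eqref{ratio}, and hence \eqref{eqC}.

It remains to bound $P_n$ from below at the points in question. If $c$ is the only critical point, the last assertion of Lemma \ref{compare}, with $x=c$, gives $P_n(f(c))\ge n^{-C}$.

In general, by Fact 1, the arc of radius $C^{-k}$ about a critical point $c$ lies in $I_k(c)\cup I_{k+1}(c)$, whose measure is at most $2/q_{k+1}$. So there is $\eta>0$ such that the arc of radius $t$ about $c$ has measure at most $Ct^\eta$. By the Borel-Cantelli lemma, $\mu$-almost every orbit avoids the critical set and satisfies $\dist(f^jx,c)\ge j^{-2/\eta}$ for all $c$ and all large $j$. For such $x$ we have $|\log P_n(x)|=O(\log n)$.
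\end{proof}

\begin{remark}\label{logsharp}
Every critical circle map with irrational rotation number satisfies $\limsup\|Df^n\|/n^{1-1/d_c}>0$. Indeed, let $J$ be the shortest of the arcs $f^j(I_k(c))$, $1\le j\le q_{k+1}$. Then $|J|\le1/q_{k+1}$ and $|J|\le Cu_k(c)^{d_c}$. For some $n<q_{k+1}$ we have $f^n(J)\supset I_{k+1}(c)$. By Fact 1,
\[
\|Df^n\|\ge C^{-1}|J|^{1/d_c-1}\ge C^{-1}q_{k+1}^{1-1/d_c}.
\]
\end{remark}

\section{Further questions}\label{sec:q}

Theorem \ref{A} is optimal for each Diophantine rotation number. For $r>1$, our construction needs return times at prescribed scales.

\begin{question}
Given $r>1$ and a Liouville number $\rho$, what is the optimal bound for $\lambda_n(f)$ among $C^r$ homeomorphisms with rotation number $\rho$?
\end{question}

\begin{question}
For a critical circle map with irrational rotation number, the quantity $\limsup\log\|Df^n\|/\log n$ is positive and finite, by Theorem \ref{C} and Remark \ref{logsharp}. Is it bounded by a constant that depends only on the number of critical points?
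\end{question}

\end{document}
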